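\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[2]{\smallskip\noindent\textsc{Step #1.} \textit{#2}}

\begin{document}
\title{\textbf{A universal Global Harnack Principle\\ for local and nonlocal\\ porous medium-type equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $\partial_tu+\A F(u)=0$, where $F$ is of porous medium type, for instance $F(u)=u^m$ with $m>1$, and $\A$ is any linear sub-Markovian operator. We prove matching upper and lower pointwise bounds for every datum and every time, up to a fixed dilation of time. The constants depend only on $F$. Nothing is assumed on the domain, on the kernel of $\A$, or on its Green function.

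The comparison function comes from a stationary problem. When $F(u)=u^m$, it is the largest subsolution of $\A v^m=v$ that lies below one implicit Euler step from the rescaled datum. We give two applications:\\
- in arbitrary bounded domains, a necessary and sufficient condition for convergence in relative error to the separate-variables solution, with the sharp waiting time;\\
- under heat kernel bounds, explicit two-sided formulas for the solution in terms of an arbitrary integrable datum. They cover nonlocal operators with measurable kernels, as well as diffusions on fractals.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about pointwise estimates for nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0\ge0 .
\end{equation}
Here $\A$ is a linear diffusion operator, local or nonlocal, whose definition includes the boundary conditions. The model nonlinearity is $F(u)=u^m$ with $m>1$.

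One of the main goals of the theory is a \emph{Global Harnack Principle} (GHP), that is, an upper and a lower bound for $u(t,x)$ by the same function. Such an estimate describes at once the decay, the propagation of positivity and the boundary behaviour. It is also the usual starting point for regularity and sharp asymptotics.

Bonforte, Figalli and V\'azquez \cite{BFV} studied this question in smooth bounded domains, for operators whose Green function vanishes like a power of the distance to the boundary. They compared $u$ with the separate-variables solution, and obtained a GHP in many cases. They also discovered that this comparison can fail at all times for the spectral fractional Laplacian, and there their upper and lower bounds do not match. So the separate-variables solution is not the right comparison function in general. We show that a right one always exists, and that it is given by the same recipe for all operators.

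We write $a\asymp b$ if $c\,b\le a\le C\,b$ with positive constants, whose dependence is specified in each section. Inequalities between functions hold almost everywhere. We set
\[
\alpha=\frac1{m-1},\qquad m'=\frac m{m-1},\qquad \tau=(m-1)t .
\]

\subsection{Presentation of the main estimate}

\noindent$\bullet$ Let $F(u)=u^m$. Given $f\ge0$, let $Jf=j$ be the solution of $j+\A j^m=f$. The \emph{profile} $\Pi f$ is the largest function $v$ such that
\begin{equation}\label{intro.profile}
\A v^m\le v,\qquad 0\le v\le Jf .
\end{equation}
Our main result, Theorem \ref{thm.GHP2}, says that there is $K$, \emph{depending only on $m$}, such that
\begin{equation}\label{intro.main}
(1+\eps)^{-\alpha}\,\Pi\big(K^{-1}(\eps\tau)^\alpha u_0\big)\ \le\ \tau^\alpha u(t)\ \le\ \Pi\big(K\tau^\alpha u_0\big)
\end{equation}
for all $u_0\ge0$, all $t>0$ and all $0<\eps\le1$. For $\eps=1$, the two sides are the same function evaluated at two times with a fixed ratio. Theorem \ref{thm.GHP1} is the corresponding statement for non-homogeneous $F$.

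\smallskip
\noindent$\bullet$ The only hypothesis on $\A$ is that it generates a sub-Markovian semigroup of contractions in $L^1$. These are the assumptions (A1) and (A2) of \cite{BFV}, under which the equation is known to be well posed. Thus \eqref{intro.main} holds with one constant in all dimensions, in all open sets, for measurable coefficients, and on manifolds, graphs and fractals. It holds whether the speed of propagation is finite or infinite.

\smallskip
\noindent$\bullet$ The two constraints in \eqref{intro.profile} have different roles. The first one does not see the datum, and produces the smoothing effect and the absolute bounds. The second one records where the mass has been able to travel, and produces free boundaries and tails. The content of the lower bound is that no other mechanism keeps a solution small.

\smallskip
\noindent$\bullet$ The proof is short. We first show that $Z(t)=\int_0^tF(u)$ is comparable with the solution of a single elliptic problem. The difficulty is then to bound $\partial_tZ$ from below, since $Z(t)$ could have been accumulated at much earlier times. We do this with a barrier built from the solution itself at the final time (Proposition \ref{prop.key}).

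\subsection{Bounded domains and explicit formulas}

\noindent$\bullet$ In a bounded domain, let $G=\A^{-1}$ and let $S$ be the maximal solution of $\A S^m=S$. We prove in Theorem \ref{thm.giant} that $\tau^\alpha u(t)\to S$ in relative error \emph{if and only if}
\[
Gu_0\ge\kappa\,S^m\qquad\text{for some }\kappa>0 .
\]
The waiting time is then of order $\kappa^{1-m}$. For compactly supported data this is equivalent to a condition on the linear operator alone, namely $G(g^{1/m})\le Cg$ with $g=Gu_0$. If the kernel of $\A$ is bounded below, the GHP holds for all times in every bounded open set (Corollary \ref{cor.L1}).

\smallskip
\noindent$\bullet$ When $\A$ has a heat kernel $p_t$ of order $\beta$, the profile can be computed. Define
\begin{equation}\label{intro.M}
\M_tf(x)=\sup\Big\{a>0:\ \fint_{B(x,(ta^{m-1})^{1/\beta})}f>a\Big\},\qquad \sup\emptyset=0 .
\end{equation}
For diffusions, $u(t)$ lies between $C^{-1}\M_t(u_0/C)$ and $C\M_t(Cu_0)$. For stable-like jump operators, including $(-\Delta)^s$ in $\RR^N$ with $\beta=2s$, we obtain for every integrable datum
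\begin{equation}\label{intro.jump}
u(t,x)\asymp\int p_{\,t\,\M_tu_0(y)^{m-1}}(x,y)\,u_0(y)\rd y .
\end{equation}
In words, each portion of the initial mass diffuses linearly, for an intrinsic time fixed by the mass around it. See Theorem \ref{thm.explicit}.

\subsection{Earlier work}

For $\A=-\Delta$ in smooth bounded domains, the GHP for large times is due to Aronson and Peletier \cite{AP}; see also \cite{DK,VazBook}. The nonlocal theory was developed in \cite{BV1,BV2,BFR,BFV}. Bonforte and Fuertes-Moran \cite{BFM} extended the estimates of \cite{BFV} to general $F$, again with powers that do not always match. Huo, Jin and Xiong \cite{HJX} have recently proved H\"older continuity of the boundary quotient for the restricted fractional Laplacian. Green function methods give smoothing effects for many other operators and on manifolds \cite{BE,GMP,CGM}. All these results use quantitative information on the operator. We are not aware of an earlier two-sided estimate that needs none.

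For the Laplacian in $\RR^N$, the description by \eqref{intro.M} is essentially contained in \cite{AC,BCP}. For a Dirac mass and $\A=(-\Delta)^s$, formula \eqref{intro.jump} reduces to the behaviour of the Barenblatt solution found by V\'azquez \cite{V14}. To our knowledge it is new for general data.

Several of our tools are classical. The time monotonicity is due to B\'enilan and Crandall \cite{BC} and to Crandall and Pierre \cite{CP}. The use of potentials and of the time-integrated equation goes back at least to Pierre \cite{P}, and is central in \cite{BV1,BFV}. The choice of weight in Proposition \ref{prop.Zlow} is the familiar one in nonlinear test function arguments, as in \cite{BaP}. The link between sublinear elliptic equations and the porous medium flow appears in Brezis and Kamin \cite{BK}.

\section{General class of operators and nonlinearities}

Throughout, $(\Omega,{\rm d}x)$ is a $\sigma$-finite measure space and $X=\{f\in L^1\cap L^\infty:\ f\ge0\}$.

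\smallskip
\noindent$\bullet$ \textbf{Assumptions on $\A$.} The operator $\A$ is linear and densely defined in $L^1(\Omega)$, and:
\begin{enumerate}
\item[(A1)] $-\A$ generates a strongly continuous semigroup of contractions $P_t$ in $L^1(\Omega)$;
\item[(A2)] $0\le f\le1$ implies $0\le P_tf\le1$.
\end{enumerate}

\noindent$\bullet$ \textbf{Assumptions on $F$.} As in \cite{BV2,BFM}, $F\in C^1([0,\infty))$, $F(0)=0$, $F'>0$ in $(0,\infty)$, and:
\begin{enumerate}
\item[(N1)] $F/F'$ is Lipschitz, vanishes at $0$, and $1/M\le(F/F')'\le1/m$, where $1<m\le M<\infty$.
\end{enumerate}
For $F(u)=u^m$ we take $M=m$. It follows from (N1) that $F$ is convex and that
\begin{equation}\label{F}
\theta^mF(r)\le F(\theta r)\le\theta^MF(r)\qquad\text{for }\theta\ge1,\ r\ge0 .
\end{equation}

\subsection{Main examples}

The generator of any symmetric Dirichlet form satisfies (A1) and (A2). This includes the restricted, spectral and censored fractional Laplacians, integro-differential operators with symmetric measurable kernels, and divergence form operators with symmetric measurable coefficients, in any open set. It also includes the Laplacians of Riemannian manifolds, weighted graphs and fractals. Symmetry is used only in Section \ref{sec.bounded}.

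\subsection{Weak inequalities and the maximum principle}

For $w,g\in L^1$ we write $\A w\le g$ if
\begin{equation}\label{weak}
w\le P_tw+\int_0^tP_sg\rd s\qquad\text{for all }t>0 .
\end{equation}
We write $\A w\ge g$ if $\A(-w)\le-g$. For $w\in\dom\,\A$ this is the usual inequality. Such inequalities can be added, multiplied by positive numbers, and passed to the limit in $L^1$. We need the following form of Kato's inequality.

\begin{lem}\label{lem.Kato}
If $\A w\le g$, then $\A w_+\le\one_{\{w>0\}}g$ and $\int_{\{w>0\}}g\ge0$. In particular, if $g<0$ on $\{w>0\}$, then $w\le0$.
\end{lem}

\begin{proof}
The function $w_h=\frac1h\int_0^hP_sw_+\rd s$ belongs to $\dom\,\A$. Since $P_hw_+\ge(P_hw)_+$,
\[
\A w_h=\frac{w_+-P_hw_+}h\le\one_{\{w>0\}}\frac{w-P_hw}h\le\one_{\{w>0\}}\frac1h\int_0^hP_sg\rd s .
\]
The integral of the left-hand side is nonnegative by (A1). Let $h\to0$.
\end{proof}

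\section{Reminders about solutions, and the stationary profile}

\noindent\textbf{Mild solutions.} We recall the following facts from \cite{BS,CL,CP}; see also \cite[Section 2]{BV2}. For $f\in X$ and $\lambda>0$ there is a unique $j=J_\lambda f\in X$ with $F(j)\in\dom\,\A$ and
\[
j+\lambda\A F(j)=f .
\]
The map $J_\lambda$ preserves order, is a contraction in $L^1$, and does not increase the $L^\infty$ norm. As $h\to0$, the iterates $J_h^{\lfloor t/h\rfloor}f$ converge in $L^1$, locally uniformly in $t$, to the mild solution $u\in C([0,\infty);L^1)$ of \eqref{eq} with datum $f$. Mild solutions form an order-preserving semigroup. Finally, $t^{m'}F(u(t))$ is nondecreasing in $t$. By \eqref{F}, this gives that
\begin{equation}\label{BC}
t\mapsto t^\alpha u(t)\quad\text{is nondecreasing.}
\end{equation}

We shall work with the two functions
\[
Z(t)=\int_0^tF(u(s))\rd s,\qquad R_\lambda f=\lambda F(J_\lambda f).
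\]
Summing the implicit scheme and using that $\A$ is closed, we get $Z(t)\in\dom\,\A$ and
\begin{equation}\label{ZR}
\A Z(t)=f-u(t),\qquad \A R_\lambda f=f-J_\lambda f .
\end{equation}
By \eqref{BC}, $\A\big(Z(t+h)-Z(t)\big)=u(t)-u(t+h)\le\alpha h\,u(t)/t$. Dividing by $h$ and letting $h\to0$,
\begin{equation}\label{usub}
t\,\A F(u(t))\le\alpha\,u(t).
\end{equation}

\begin{defn}
A function $v\in X$ is a \emph{$\lambda$-subsolution} if $\lambda\A F(v)\le v$. For $f\in X$, the \emph{profile} $\Pi_\lambda f$ is the largest $\lambda$-subsolution below $J_\lambda f$.
\end{defn}

The largest one exists. Indeed, $0$ is a subsolution, and by \eqref{weak} the subsolutions below $J_\lambda f$ are closed under maxima and increasing limits. Clearly $\Pi_\lambda$ preserves order.

\smallskip
\noindent\textbf{General data.} For a measurable $u_0\ge0$, we define $u(t)$, $J_\lambda u_0$ and $\Pi_\lambda u_0$ as the essential suprema of the same objects over all data $f\in X$ with $f\le u_0$. The value $+\infty$ is allowed. This $u$ is the \emph{minimal solution}. It is the mild solution if $u_0\in L^1$, and it is the minimal weak dual solution in the setting of \cite{BFV}. It is therefore enough to prove the estimates of Sections \ref{sec.upper}--\ref{sec.GHP} for data in $X$.

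\smallskip
\noindent\textbf{Scaling.} Let $F(u)=u^m$, and write $J=J_1$, $\Pi=\Pi_1$. The solution with datum $\theta u_0$ is $\theta u(\theta^{m-1}t)$. Moreover,
\begin{equation}\label{scaling}
J_\lambda f=\lambda^{-\alpha}J(\lambda^\alpha f),\qquad J(\theta f)\ge\theta^{1/m}Jf\quad\text{for }\theta\ge1 .
\end{equation}
The inequality follows from Lemma \ref{lem.Kato} applied to $w=\theta(Jf)^m-J(\theta f)^m$, since $\A w=J(\theta f)-\theta Jf$.

\section{Upper estimates}\label{sec.upper}

In Sections \ref{sec.upper}--\ref{sec.GHP}, all constants depend only on $m$ and $M$.

\begin{thm}[Universal upper bound]\label{thm.upper}
Let {\rm(A1)}, {\rm(A2)} and {\rm(N1)} hold. Then $u(t)\le c_2\,\Pi_{c_3t}u_0$ for all $u_0\ge0$ and $t>0$.
\end{thm}

We begin with a comparison lemma for the integrated equation $\partial_tZ=F(f-\A Z)$. Barriers that are affine in time will be enough.

\begin{lem}\label{lem.barrier}
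Let $f,b\in X$, and let $W(s)=W_0+sW_1$ with $W_0,W_1\in L^1$. Suppose that
\[
W_0\ge0,\qquad W_1\ge F(b),\qquad \A W(s)\ge f-b\quad\text{for }0\le s\le t .
\]
Then $Z(t)\le W(t)$.
\end{lem}

\begin{proof}
Let $h=t/n$, $u_k=J_h^kf$ and $Z_k=h\sum_{i=1}^kF(u_i)$, so that $\A Z_k=f-u_k$. The function $D_k=Z_k-W(kh)$ satisfies $D_0\le0$ and $\A D_k\le b-u_k$ for $1\le k\le n$. Suppose that $D_{k-1}\le0$. On $\{D_k>0\}$ we have $h(F(u_k)-W_1)=D_k-D_{k-1}>0$, hence $u_k>b$. Lemma \ref{lem.Kato} gives $D_k\le0$. Thus $Z_n\le W(t)$, and we let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop.Zup}
For $f\in X$ and $t>0$ we have $Z(t)\le2R_{2^Mt}f$.
\end{prop}

\begin{proof}
Let $\lambda=2^Mt$, $j=J_\lambda f$ and $W(s)=(1+s/t)R_\lambda f$. Then $\A W(s)=(1+s/t)(f-j)\ge f-2j$, and $W_1=2^MF(j)\ge F(2j)$. Apply Lemma \ref{lem.barrier} with $b=2j$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm.upper}.} Let $u_0=f\in X$ and $\lambda=2^{M+1}t$. By \eqref{BC} and \eqref{F}, $F(u(t))\le2^{\alpha M}F(u(s))$ for $t\le s\le2t$. Proposition \ref{prop.Zup} then gives
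\[
F(u(t))\le\frac{2^{\alpha M}}t\,Z(2t)\le C\,F(J_\lambda f).
\]
For $0<\theta\le\min\{1,1/C\}$ define $y$ by $F(y)=\theta F(u(t))$. Then $y\le J_\lambda f$, and $y\ge\theta^{1/m}u(t)$ by \eqref{F}. By \eqref{usub},
\[
\lambda\A F(y)\le2^{M+1}\alpha\,\theta\,u(t)\le2^{M+1}\alpha\,\theta^{1-1/m}y .
\]
For small $\theta$ this says that $y$ is a $\lambda$-subsolution. Hence $u(t)\le\theta^{-1/m}y\le\theta^{-1/m}\Pi_\lambda f$.\qed

\section{Lower bounds}

\begin{thm}[Universal lower bound]\label{thm.lower}
Let {\rm(A1)}, {\rm(A2)} and {\rm(N1)} hold. Then $u(t)\ge c_0\,\Pi_{c_1t}u_0$ for all $u_0\ge0$ and $t>0$.
\end{thm}

The proof rests on two propositions. We set $\Gamma=(m')^M$.

\subsection{A lower bound for the time integral}

\begin{prop}\label{prop.Zlow}
For $f\in X$ and $\lambda>0$ we have $R_\lambda f\le Z(\Gamma\lambda)$.
\end{prop}

\begin{proof}
Let $t=\Gamma\lambda$ and $\zeta(s)=(1-s/t)^{m'}$, so that $-\zeta'=\frac{m'}t\zeta^{1/m}$. Define
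\[
\bar Z=\int_0^t\zeta F(u)\rd s=\int_0^t(-\zeta')Z\rd s,\qquad \bar u=\int_0^t(-\zeta')u\rd s .
\]
Then $\bar Z\le Z(t)$, and $\A\bar Z=f-\bar u$ by \eqref{ZR}. By \eqref{F} and Jensen's inequality,
\[
F(\bar u)\le\frac\Gamma t\int_0^tF(\zeta^{1/m}u)\rd s\le\frac\Gamma t\int_0^t\zeta F(u)\rd s=\frac{\bar Z}\lambda .
\]
Now $\A(R_\lambda f-\bar Z)=\bar u-J_\lambda f$. On $\{R_\lambda f>\bar Z\}$ we have $F(J_\lambda f)>\bar Z/\lambda\ge F(\bar u)$, so the right-hand side is negative there. Lemma \ref{lem.Kato} gives $R_\lambda f\le\bar Z$.
\end{proof}

\subsection{From the time integral to the solution}

The next result is the key step. If a subsolution lies below what has been accumulated up to time $t_0$, then it is controlled by the state of the solution at time $t_0$ alone.

\begin{prop}\label{prop.key}
Let $f\in X$, $\lambda>0$ and $t_0=\Gamma\lambda$. If $y$ is a $\lambda$-subsolution and $\lambda F(y)\le Z(t_0)$, then
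\[
\lambda F(y)\le C\,R_{4^Mt_0}\big(u(t_0)\big).
\]
\end{prop}

\begin{proof}
Write $Y=\lambda F(y)$, $j=J_{4^Mt_0}(u(t_0))$ and $R=4^Mt_0F(j)$. Fix $0<\eta\le1/2$ with $(2\eta)^m\le\eta/(2\Gamma)$, which is possible because $m>1$. For $0\le s\le t_0$ consider
\[
W(s)=Z(t_0)-\eta\Big(1-\frac s{2t_0}\Big)Y+\Big(1+\frac s{t_0}\Big)R .
\]
We check the hypotheses of Lemma \ref{lem.barrier} with $b=\eta y+2j$. First, $W(0)\ge0$ because $Y\le Z(t_0)$. Second, by \eqref{ZR} and $\A Y\le y$,
\[
\A W(s)\ge f-u(t_0)-\eta y+\Big(1+\frac s{t_0}\Big)\big(u(t_0)-j\big)\ge f-b .
\]
Third, by \eqref{F},
\[
F(b)\le F(2\eta y)+F(4j)\le(2\eta)^mF(y)+4^MF(j)\le\frac\eta{2\Gamma}F(y)+4^MF(j)=W_1 .
\]
Therefore $Z(t_0)\le W(t_0)=Z(t_0)-\frac\eta2Y+2R$, that is, $Y\le4R/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lower}}

Let $u_0=f\in X$, $\lambda>0$, $y=\Pi_\lambda f$, $t_0=\Gamma\lambda$ and $t_1=(1+4^M\Gamma)t_0$. By Proposition \ref{prop.Zlow}, $\lambda F(y)\le R_\lambda f\le Z(t_0)$. We apply Proposition \ref{prop.key}, then Proposition \ref{prop.Zlow} with datum $u(t_0)$, and finally \eqref{BC}:
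\[
\lambda F(y)\le C\,R_{4^Mt_0}\big(u(t_0)\big)\le C\int_{t_0}^{t_1}F(u(s))\rd s\le C\,t_1\Big(\frac{t_1}{t_0}\Big)^{\alpha M}F(u(t_1)).
\]
The ratios $t_1/\lambda$ and $t_1/t_0$ are constants, so \eqref{F} gives $y\le C\,u(t_1)$. Since $\lambda$ is arbitrary, the theorem follows.\qed

\section{The Global Harnack Principle}\label{sec.GHP}

Theorems \ref{thm.upper} and \ref{thm.lower} together give the following.

\begin{thm}[Universal GHP I]\label{thm.GHP1}
Let {\rm(A1)}, {\rm(A2)} and {\rm(N1)} hold. There are positive constants $c_0,\dots,c_3$, depending only on $m$ and $M$, such that the minimal solution with any measurable datum $u_0\ge0$ satisfies
\[
c_0\,\Pi_{c_1t}u_0\le u(t)\le c_2\,\Pi_{c_3t}u_0\qquad\text{for all }t>0 .
\]
\end{thm}

For powers, the constants in front of the profile can be made sharp.

\begin{thm}[Universal GHP II]\label{thm.GHP2}
Let {\rm(A1)} and {\rm(A2)} hold, and let $F(u)=u^m$ with $m>1$. There is $K\ge1$, depending only on $m$, such that for every measurable $u_0\ge0$, every $t>0$ and every $0<\eps\le1$,
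\[
(1+\eps)^{-\alpha}\,\Pi\big(K^{-1}(\eps\tau)^\alpha u_0\big)\le\tau^\alpha u(t)\le\Pi\big(K\tau^\alpha u_0\big),\qquad\tau=(m-1)t .
\]
\end{thm}

\begin{proof}
Let $u_0\in X$.

\step{1}{Upper bound.} By scaling we may assume $\tau=1$, that is, $t=\alpha$. By \eqref{usub}, $u(\alpha)$ is a $1$-subsolution. By Theorem \ref{thm.upper} and \eqref{scaling}, $u(\alpha)\le c_2J_{c_3\alpha}u_0\le J(Ku_0)$ for large $K$. Hence $u(\alpha)\le\Pi(Ku_0)$.

\step{2}{Lower bound.} Let $y=\Pi u_0$ and $t_2=1/c_1$, so that $u(t_2)\ge c_0y$. Let $u_k=J_h^ku(t_2)$, and define numbers $\gamma_k>0$ by $\gamma_0=c_0$ and $\gamma_k+h\gamma_k^m=\gamma_{k-1}$. If $u_{k-1}\ge\gamma_{k-1}y$, then
\[
h\,\A\big((\gamma_ky)^m-u_k^m\big)\le h\gamma_k^my+u_k-u_{k-1}\le u_k-\gamma_ky ,
\]
and Lemma \ref{lem.Kato} gives $u_k\ge\gamma_ky$. Letting $h\to0$ we find $u(t_2+s)\ge(c_0^{1-m}+(m-1)s)^{-\alpha}y$. With $T=\max\{c_0^{1-m},(m-1)t_2\}$, it follows that
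\[
u(t)\ge(T+\tau)^{-\alpha}\,\Pi u_0\qquad\text{whenever }\tau\ge T .
\]
Now let $t>0$ be arbitrary and put $\theta=(\eps\tau/T)^\alpha$. We apply the last inequality to the solution with datum $\theta u_0$, at time $\theta^{1-m}t=\alpha T/\eps$. This gives $\theta u(t)\ge(T+T/\eps)^{-\alpha}\Pi(\theta u_0)$, which is the claim as soon as $K\ge T^\alpha$.
\end{proof}

\noindent\textbf{Remark.} Propositions \ref{prop.Zup} and \ref{prop.Zlow} also extend to all measurable data:
\[
R_{t/\Gamma}u_0\le\int_0^tF(u(s))\rd s\le2R_{2^Mt}u_0 .
\]
This identifies the admissible data for any operator. The integral is finite almost everywhere for some $t>0$ if and only if $J_\lambda u_0$ is finite almost everywhere for some $\lambda>0$. The suprema of such $t$ and of such $\lambda$ are comparable.

\section{Asymptotic behaviour in bounded domains}\label{sec.bounded}

From now on $F(u)=u^m$. In this section we assume (A1), (A2) and:
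\begin{enumerate}
\item[(G)] $|\Omega|<\infty$, each $P_t$ is symmetric, and $\xi=\int_0^\infty P_t1\rd t$ is bounded.
\end{enumerate}
This holds in every bounded open set for the restricted and spectral fractional Laplacians, and for symmetric uniformly elliptic operators with measurable coefficients and Dirichlet conditions.

Under (G) we have $P_t1\le\|\xi\|_\infty/t$. Hence $Gh=\int_0^\infty P_th\rd t$ satisfies $\A Gh=h$ for bounded $h$. Also, $\A w\le h$ implies $w\le Gh$ for bounded $w$ and $h$. In particular every $1$-subsolution satisfies $v^m\le Gv$, so $v\le\|\xi\|_\infty^\alpha$, and there is a largest one, which we call $S$. Since $(GS)^{1/m}\ge S$ is again a $1$-subsolution, we have $S^m=GS$. The separate-variables solution is $\tau^{-\alpha}S$. By \eqref{usub}, every solution satisfies
\begin{equation}\label{abs}
\tau^\alpha u(t)\le S .
\end{equation}

\begin{thm}[Characterization of the sharp asymptotics]\label{thm.giant}
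Assume {\rm(A1)}, {\rm(A2)} and {\rm(G)}. Let $u_0\in X$ and $g=Gu_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $u(t)\ge cS$ for some $t>0$ and $c>0$;
\item[(ii)] $g\ge\kappa S^m$ for some $\kappa>0$.
\end{enumerate}
If {\rm(ii)} holds, then with $t_*=C\kappa^{1-m}$, where $C$ depends only on $m$,
\begin{equation}\label{rate}
\Big(1+\frac{t_*}t\Big)^{-\alpha}S\le\tau^\alpha u(t)\le S\qquad\text{for all }t\ge t_* .
\end{equation}
Conversely, if \eqref{rate} holds for some $t_*>0$, then {\rm(ii)} holds with $\kappa=(2(m-1)t_*)^{-\alpha}$. If in addition $g>0$ and $u_0\le C_0S$ for some $C_0$, then {\rm(i)} and {\rm(ii)} are also equivalent to:
\begin{enumerate}
\item[(iii)] $G(g^{1/m})\le C_1g$ for some $C_1>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{ZR}, $Z(t)=g-Gu(t)$. So $u(t)\ge cS$ implies $g\ge cS^m$. This proves that (i) implies (ii), and it proves the converse statement about \eqref{rate}.

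Assume (ii), and choose $t_0$ so that $\tau_0=(m-1)t_0$ satisfies $\tau_0^{-\alpha}=\kappa/2$. By \eqref{abs}, $Z(t_0)\ge\tau_0^{-\alpha}S^m$. With $\lambda=2^mt_0$, Proposition \ref{prop.Zup} and \eqref{scaling} give
\[
\tau_0^{-\alpha}S^m\le2\lambda^{-\alpha}J(\lambda^\alpha u_0)^m .
\]
By \eqref{scaling} again, $J(C'u_0/\kappa)\ge S$ with $C'=C'(m)$. Hence $\Pi(C'u_0/\kappa)=S$. Now \eqref{rate} is Theorem \ref{thm.GHP2} with $\eps=t_*/t$ and $(m-1)t_*=(KC'/\kappa)^{m-1}$. In particular (i) holds.

Under the additional hypotheses we have $g\le C_0S^m$. Thus (ii) gives $G(g^{1/m})\le C_0^{1/m}S^m\le C_0^{1/m}g/\kappa$. Finally assume (iii), and let $h=\min\{C_1^{m'}g,S^m\}$. Then $G(h^{1/m})\le h$, and by symmetry
\[
\int Sh\ge\int S\,G(h^{1/m})=\int S^mh^{1/m}.
\]
Since $h\le S^m$, this forces $h=S^m$ wherever $Sh>0$. As $g>0$, we get $S^m\le C_1^{m'}g$.
\end{proof}

\noindent\textbf{Remark.} Consider the operators of \cite{BFV} that satisfy the two-sided Green function bound (K4) of that paper, with order $2s$ and first eigenfunction $\Phi_1\asymp{\rm dist}(\cdot,\partial\Omega)^\gamma$. For bounded compactly supported data $u_0\not\equiv0$ one has $g\asymp\Phi_1$. By \cite[Theorem 3.2]{BFV}, condition (ii) then holds exactly when $2sm>\gamma(m-1)$. This is the dichotomy found there. Theorem \ref{thm.giant} gives its form when no boundary exponent $\gamma$ exists.

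\smallskip
Next we consider non-degenerate kernels. We assume:
\begin{enumerate}
\item[(L1)] for some $\kappa_0>0$, the operator $\A_0w=\A w+\kappa_0\int_\Omega w$ satisfies (A1) and (A2).
\end{enumerate}
This is the case when the jump kernel of $\A$ is at least $\kappa_0$ on $\Omega\times\Omega$, since $\A_0$ is then obtained by subtracting $\kappa_0$ from the kernel and adding the potential $\kappa_0|\Omega|$. The following extends \cite[Theorem 1]{BFR} and \cite[Theorem 6.1]{BFV}, with no smoothness of the domain and no estimate of the Green function.

\begin{cor}\label{cor.L1}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(G)} and {\rm(L1)}. Let $u_0\ge0$, $u_0\not\equiv0$, and $t_*=\|Gu_0\|_{L^1}^{1-m}$. Then
\[
c\,\min\{1,t/t_*\}^{\frac m{m-1}}S\le\tau^\alpha u(t)\le S\qquad\text{for all }t>0,
\]
with $c>0$ independent of $u_0$.
\end{cor}

\begin{proof}
Let $f\in X$, $j=Jf$, $R=j^m$ and $n=\min\{1,\|Gf\|_{L^1}\}$. Integrating $Gf=R+Gj$ and using H\"older's inequality, we get $n\le\int R+C(\int R)^{1/m}$. Hence $\eta:=\kappa_0\int R\ge cn^m$.

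The function $\A_0\xi=1+\kappa_0\int\xi$ is a constant $C_2$. For $\theta>0$ we have $\A_0(\theta\xi-R)=\theta C_2+j-f-\eta$, and $j<(\theta\|\xi\|_\infty)^{1/m}$ on $\{\theta\xi>R\}$. So Lemma \ref{lem.Kato} gives $R\ge\theta\xi$ for $\theta=cn^{m^2}$ with $c$ small. Since $S^m\le\|S\|_\infty\xi$, we obtain $Jf\ge cn^mS$. Small multiples of $S$ are $1$-subsolutions, so $\Pi f\ge cn^mS$. The claim follows from Theorem \ref{thm.GHP2} with $\eps=1$, and from \eqref{abs}.
\end{proof}

\section{Explicit estimates for arbitrary data}\label{sec.explicit}

Let $(\Omega,d)$ be a metric space with a Borel regular measure such that $|B(x,\rho)|\asymp\rho^N$ for all $x$ and all $\rho>0$. Here $N>0$ need not be an integer. Besides (A1) and (A2), we assume that $P_t$ has a kernel, and that for some $\beta,L>0$ and all $t>0$
\begin{equation}\label{HK}
p_t(x,y)\le\frac C{t^{N/\beta}}\Big(1+\frac{d(x,y)}{t^{1/\beta}}\Big)^{-N-L},\qquad p_t(x,y)\ge\frac c{t^{N/\beta}}\quad\text{if }d(x,y)\le c\,t^{1/\beta}.
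\end{equation}
We distinguish two cases.
\begin{enumerate}
\item[(D)] \emph{Diffusions:} $L>\beta m'$. This is implied by Gaussian or sub-Gaussian bounds. Examples are uniformly elliptic operators in divergence form in $\RR^N$ \cite{Ar}, and the Laplacians on the unbounded Sierpi\'nski gasket and carpets \cite{BaPe,BaBa}.
\item[(J)] \emph{Jump operators:} $L=\beta$, and the upper bound in \eqref{HK} is also a lower bound, up to a constant. Examples are the operators in $\RR^N$ with symmetric measurable kernel comparable to $|x-y|^{-N-2s}$, where $\beta=2s$ \cite{CK}.
\end{enumerate}
Constants now depend on $m$ and on the constants in these hypotheses. Recall the function $\M_tf$ from \eqref{intro.M}.

\begin{thm}[Explicit GHP]\label{thm.explicit}
{\rm(i)} In case {\rm(D)}, for every measurable $u_0\ge0$ and every $t>0$,
\[
C^{-1}\M_t(u_0/C)\le u(t)\le C\,\M_t(Cu_0).
\]
{\rm(ii)} In case {\rm(J)}, for every $0\le u_0\in L^1$ and every $t>0$,
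\[
u(t,x)\asymp\int_\Omega p_{\,t\,\M_tu_0(y)^{m-1}}(x,y)\,u_0(y)\rd y .
\]
\end{thm}

\noindent\textbf{Remark.} Part (i) gives finite speed of propagation and sharp waiting times. Up to a null set and to constant factors, the time at which $u$ becomes positive at $x$ is
\[
\Big(\sup_{\rho>0}\ \rho^{-\beta/(m-1)}\fint_{B(x,\rho)}u_0\Big)^{1-m}.
\]

Write $\M=\M_1$, so that $\M_tf=t^{-\alpha}\M(t^\alpha f)$. By Theorem \ref{thm.GHP2}, it is enough to estimate $\Pi$. Note that $\M f_n\uparrow\M f$ when $f_n\uparrow f$. We shall prove bounds almost everywhere in a ball around each point $x_0$. Since $\Omega$ is separable, these give bounds almost everywhere in $\Omega$.

\subsection{Estimates at one scale}

Fix $x_0$. To a level $a>0$ we associate
\[
r_a=a^{m-1},\quad\rho_a=r_a^{1/\beta},\quad B_a=B(x_0,\rho_a),\quad\av ha=\rho_a^{-N}\int\Big(1+\frac{d(x_0,y)}{\rho_a}\Big)^{-N-L}h(y)\rd y .
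\]
Let $h\ge0$ and $\Lambda\ge1$. From \eqref{HK} and (A1) we get
\begin{equation}\label{lin.up}
P_{r_a}h\le C\av ha\ \text{ in }B_a,\qquad\fint_{B_a}P_sh\le C_\Lambda\av ha\ \text{ for }0<s\le\Lambda r_a .
\end{equation}
Moreover, for a suitable $\Lambda'=\Lambda'(\Lambda)$,
\begin{equation}\label{lin.low}
P_sh\ge c_\Lambda\fint_{B_a}h\ \text{ in }\Lambda B_a,\qquad\text{for }\Lambda'r_a\le s\le2\Lambda'r_a .
\end{equation}
In case (J), the average in \eqref{lin.low} can be replaced by $\av ha$.

In the next two lemmas, $g\in X$, $j=Jg$ and $R=j^m$. Set $H_a=(\A+1/r_a)^{-1}=\int_0^\infty e^{-s/r_a}P_s\rd s$. We have $R=H_a(g+R/r_a-j)$ and $j\le R/(2r_a)+2^\alpha a$. Hence
\begin{equation}\label{Rlow}
R\ge H_a\Big(g+\frac R{2r_a}\Big)-2^\alpha a^m .
\end{equation}

\begin{lem}\label{lem.low}
There is $C_*$ with the following property. If $\fint_{B_a}g\ge C_*a$, or if {\rm(J)} holds and $\av Ra\ge C_*a^m$, then $\Pi g\ge ca$ in $B_a$.
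\end{lem}

\begin{proof}
Let $h=H_a\one_{B_a}$. Then $h\le r_a$, and $h\ge2\ell r_a$ in $B_a$ for some constant $\ell>0$, by \eqref{lin.low}. By \eqref{HK} we can fix $\Lambda$ so that $h\le\ell r_a$ outside $\Lambda B_a$. Since $\A h\le\one_{B_a}$, it follows from \eqref{weak} and (A2) that $\A(h-\ell r_a)_+\le\one_{B_a}$.

Define $y$ by $y^m=\eta a(h-\ell r_a)_+$, where $\eta=\ell^\alpha\le1$. Then $y\le a\one_{\Lambda B_a}$ and $\A y^m\le\eta a\one_{B_a}\le y$. So $y$ is a $1$-subsolution, and $y\ge\eta a$ in $B_a$. If $C_*$ is large, \eqref{Rlow} and \eqref{lin.low} give $R\ge a^m$ in $\Lambda B_a$. Hence $y\le Jg$, and so $y\le\Pi g$.
\end{proof}

\begin{lem}\label{lem.up}
We have $(\Pi g)^m\le C(a^m+\av Ra)$ in $B_a$.
\end{lem}

\begin{proof}
The function $Y=(\Pi g)^m$ satisfies $\A Y\le Y^{1/m}\le a+Y/r_a$. We apply $P_{r_a-s}$ to \eqref{weak} at time $s$. This shows that $\psi(s)=P_{r_a-s}Y$ satisfies $\psi(s)\le\psi(0)+as+r_a^{-1}\int_0^s\psi$ for $0\le s\le r_a$. By Gronwall's lemma, $Y\le e\,(P_{r_a}Y+a^m)$. We conclude by \eqref{lin.up}, since $Y\le R$.
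\end{proof}

\begin{lem}\label{lem.scale}
Let $Q^{1/m},h\in X$ and $\A Q\le h-\frac12Q^{1/m}$. Then
\[
\frac1{r_a}\fint_{B_a}Q\le C\av ha+C\Big(\frac{\av Qa}{a^m}\Big)^{1-\frac1m}\Big(\frac{\av Qa}{r_a}+\av ha\Big).
\]
\end{lem}

\begin{proof}
By \eqref{weak}, $Q+\frac12\int_0^tP_sQ^{1/m}\rd s\le P_tQ+\int_0^tP_sh\rd s$. Take $t=2\Lambda'(1)r_a$ and average over $B_a$. By \eqref{lin.up} and \eqref{lin.low},
\[
\fint_{B_a}Q^{1/m}\le C\Big(\frac{\av Qa}{r_a}+\av ha\Big).
\]
Now take $t=r_a$. In $B_a$ we get
\[
Q\le\min\{Q,C\av Qa\}+\int_0^{r_a}P_sh\rd s\le C\av Qa^{1-1/m}Q^{1/m}+\int_0^{r_a}P_sh\rd s .
\]
Average over $B_a$ and combine the two estimates.
\end{proof}

\subsection{Proof of Theorem \ref{thm.explicit}(i)}

By monotone approximation we may take $f\in X$. Lemma \ref{lem.low} gives $\Pi f\ge c\,\M(f/C_*)$. We show that $\Pi f\le C\,\M(f/\eps)$ for a small constant $\eps$.

Let $a_0>\M(f/\eps)(x_0)$, so that $\fint_{B_a}f\le\eps a$ for all $a\ge a_0$. Put $R=(Jf)^m$ and
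\[
\vartheta(a)=\sup_{b\ge a}\ b^{-m}\fint_{B_b}R .
\]
Since $L>\beta m'$, summing over dyadic annuli gives $\av fb\le C\eps b$ and $\av Rb\le C\vartheta(a)b^m$ for $b\ge a\ge a_0$. Lemma \ref{lem.scale} with $Q=R$ and $h=f$ yields
\[
\vartheta(a)\le C_1\eps+C_1\vartheta(a)^{1-1/m}\big(\vartheta(a)+\eps\big)\qquad\text{for }a\ge a_0 .
\]
We also have $\vartheta(a)\le C_2\vartheta(2a)$, and $\vartheta(a)\to0$ as $a\to\infty$ because $R$ is bounded. For small $\eps$, therefore, $\vartheta(2a)\le2C_1\eps$ implies $\vartheta(a)\le2C_1\eps$. By downward induction along $a=2^na_0$ we get $\vartheta(a_0)\le2C_1\eps$. Lemma \ref{lem.up} then gives $\Pi f\le Ca_0$ in $B_{a_0}$.\qed

\subsection{Proof of Theorem \ref{thm.explicit}(ii)}

Let $0\le f\in L^1$, $f\not\equiv0$, and $A=\M f$. The function $A$ is bounded. By Lebesgue's differentiation theorem it is positive almost everywhere on $\{f>0\}$. For dyadic levels $b\in2^{\mathbb Z}$ let $E_b=\{b/2<A\le b\}$, and define
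\[
q_b(x,y)=\frac{r_b}{(d(x,y)+\rho_b)^{N+\beta}},\qquad T_b(x)=\int_{E_b}q_b(x,y)f(y)\rd y,\qquad T=\sum_bT_b .
\]
Since $q_b\asymp p_{r_b}$, we have to show that $cT\le\Pi(f/K)$ and $\Pi(Kf)\le CT$ for each fixed $K\ge1$. From now on constants may depend on $K$.

\step{1}{Two consequences of the definition of $A$.} First,
\begin{equation}\label{pack}
\int_{B(z,\rho)\cap\{A\le b\}}f\le Cb\rho^N\quad\text{for all $z$ and all }\rho\ge\rho_b,\qquad\text{hence}\quad T_b\le Cb .
\end{equation}
By covering, it suffices to check this for $\rho=\rho_b$. If $B(z,\rho_b)$ contains a point $y$ with $A(y)\le b$, then it lies in $B(y,2\rho_b)$, where the average of $f$ is at most $2^{\beta/(m-1)}b$.

Second, we claim that
\begin{equation}\label{far}
E_b\cap B_b\ne\emptyset\quad\Longrightarrow\quad b\le C\,T(x_0).
\end{equation}
We may assume that $b$ is the largest dyadic level with $E_b\cap B_b\ne\emptyset$. Then $A\le Cb$ in $2B_b$, by maximality, and $\int_{2B_b}f\ge cb\rho_b^N$, by the definition of $A$. By \eqref{pack}, the set $\{A\le c'b\}$ carries at most half of this mass if $c'$ is small. The other half contributes at least $cb$ to $T(x_0)$.

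\step{2}{A barrier for the low levels.} We start the upper bound. Let $g\in X$ with $g\le Kf$, and put $g_b=g\one_{E_b}$, $j=Jg$, $R=j^m$. For a dyadic level $a$ and a large constant $\Lambda$, define
\[
W_a=\sum_{b\le a}\int_0^{\Lambda r_b}P_sg_b\rd s,\qquad e_b=P_{\Lambda r_b}g_b,\qquad e=\sum_{b\le a}e_b,\qquad g^+=\sum_{b>a}g_b .
\]
Then $\A W_a=g-g^+-e$. By \eqref{pack} and (A2), $e_b\le Cb$ with $C$ independent of $\Lambda\ge1$. So at each point the levels $b\ge ce$ carry at least half of the sum $e$. Using (J),
\[
W_a\ge c\Lambda\sum_{b\le a}b^{m-1}e_b\ge c'\Lambda e^m .
\]
We fix $\Lambda$ so that $W_a\ge(2e)^m$. Now $\A(R-W_a)=g^+-j+e$, and $e\le j/2$ on $\{R>W_a\}$. By Lemma \ref{lem.Kato}, the function $Q=(R-W_a)_+\le R$ satisfies $\A Q\le g^+-\frac12Q^{1/m}$. Set
\[
\Theta_a=\frac{\av Ra}{r_a},\qquad\ell_a=\frac1{r_a}\fint_{B_a}W_a,\qquad h_a=\av{g^+}a .
\]
Since $R\le W_a+Q$, Lemma \ref{lem.scale} gives
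\begin{equation}\label{rec}
\frac1{r_a}\fint_{B_a}R\le\ell_a+Ch_a+C\Big(\frac{\Theta_a}a\Big)^{1-\frac1m}(\Theta_a+h_a).
\end{equation}

\step{3}{Summation over the scales.} Write $d=d(x_0,y)$. The integral $\int_{B_a}p_s(x,y)\rd x$ is always at most $1$, and it is at most $Cs\rho_a^Nd^{-N-\beta}$ if $d\ge2\rho_a$. Therefore
\[
\ell_a\le C\sum_{b\le a}\int r_b\,g_b(y)\Big(\frac{\one_{\{d<2\rho_a\}}}{\rho_a^{N+\beta}}+\frac{r_b}{r_a}\,\frac{\one_{\{d\ge2\rho_a\}}}{d^{N+\beta}}\Big)\rd y .
\]
The sum of the bracket over dyadic $a\ge b$ is at most $C(d+\rho_b)^{-N-\beta}$. Hence $\sum_a\ell_a\le CT(x_0)$.

Let $K'$ be larger than the constant in \eqref{far}, and let $a_0$ be the smallest dyadic number with $a_0\ge K'T(x_0)$. By \eqref{far}, $d\ge\rho_b$ on $E_b$ for all $b\ge a_0$. Hence
\[
\sum_{a\ge a_0}h_a\le\sum_{b>a_0}\int\frac{g_b(y)}{d^{N+\beta}}\rd y\ \sum_{a<b}r_a\le CT(x_0),
\]
with $C$ independent of $K'$.

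\step{4}{End of the upper bound.} We have $\Theta_a=\int R(y)(d+\rho_a)^{-N-\beta}\rd y$. Thus $\Theta_a\to0$ as $a\to\infty$, and
\[
\Theta_a\le C\Theta_{2a},\qquad\Theta_a\le C\sum_{b\ge a}\frac1{r_b}\fint_{B_b}R .
\]
Let $C_0\ge1$ and $a\ge a_0$, and suppose that $\Theta_b\le C_0T(x_0)$ for all dyadic $b>a$. Then $\Theta_a\le CC_0T(x_0)$. Summing \eqref{rec} over $b\ge a$ and using Step 3,
\[
\Theta_a\le C_1T(x_0)+C_1(C_0/K')^{1-1/m}C_0T(x_0),
\]
where $C_1\ge1$ does not depend on $C_0$ or $K'$. We choose $C_0=2C_1$, and then $K'$ so large that the right-hand side is at most $C_0T(x_0)$. By downward induction, $\Theta_{a_0}\le C_0T(x_0)\le Ca_0$. Lemma \ref{lem.up} gives $\Pi g\le Ca_0\le CT(x_0)$ in $B_{a_0}$. Taking the supremum over $g$, we obtain $\Pi(Kf)\le CT$.

\step{5}{The lower bound.} We have $T(x)\asymp\int q_{A(y)}(x,y)f(y)\rd y$. By Fatou's lemma applied to $\min\{f,n\}$, we may therefore assume $f\in X$. Let $g=f/K$, and define $R$ and $\Theta_a$ as before. We first show that
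\begin{equation}\label{mass}
\fint_{B(y,\rho_a)}f>a\quad\Longrightarrow\quad\int_{B(y,2\rho_a)}R\ge c\,a^m\rho_a^N .
\end{equation}
For $b\le a$, \eqref{HK} gives $\int_{B(y,2\rho_a)}H_bg\ge c\,r_b\int_{B(y,\rho_a)}g$. By \eqref{Rlow} at level $b$, the integral in \eqref{mass} is at least $r_b\rho_a^N(ca-Cb)$. We take for $b$ a small multiple of $a$.

Next we claim that
\begin{equation}\label{claim}
T(x_0)\le C_3(a+\Theta_a)\qquad\text{for every }a>0 .
\end{equation}
Let $b=C_2(a+\Theta_a)$ with $C_2\ge1$ large. By \eqref{pack}, the set $\{A\le b\}$ contributes at most $Cb$ to $T(x_0)$. For each $y$ with $A(y)>b$, choose $a_y>\max\{b,A(y)/2\}$ such that $\fint_{B(y,\rho_{a_y})}f>a_y$. By Vitali's covering lemma there are disjoint balls $D_i=B(y_i,2\rho_{a_i})$, with $a_i=a_{y_i}$, such that each of these points $y$ lies in some $5D_i$ with $A(y)\le Ca_i$. Since $A(y_i)<2a_i$, and by \eqref{mass},
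\[
r_{a_i}\int_{5D_i}f\le Ca_i^m\rho_{a_i}^N\le C\int_{D_i}R .
\]
If $x_0\in10D_i$, then $\Theta_a\ge ca_i>cC_2\Theta_a$, which is impossible for large $C_2$. So $x_0\notin10D_i$, and all points of $5D_i$ are at comparable distances from $x_0$, larger than $\rho_a$. Hence the set $\{A>b\}$ contributes to $T(x_0)$ at most
\[
C\sum_i\frac{r_{a_i}}{d(x_0,y_i)^{N+\beta}}\int_{5D_i}f\le C\sum_i\int_{D_i}\frac{R(z)\rd z}{(d(x_0,z)+\rho_a)^{N+\beta}}\le C\Theta_a .
\]
This proves \eqref{claim}. For $a=T(x_0)/(C_3(1+C_*))$ it gives $\Theta_a\ge C_*a$, that is, $\av Ra\ge C_*a^m$. By Lemma \ref{lem.low}, $\Pi g\ge cT(x_0)$ in $B_a$.\qed

\section{Complements}

\noindent\textbf{Sharpness.} For $\A={\rm Id}$ and $F(u)=u^m$ one has $\tau^\alpha u(t)=(1+\tau^{-1}u_0^{1-m})^{-\alpha}$ and $\Pi f=\min\{Jf,1\}$. So the dependence on $\eps$ in Theorem \ref{thm.GHP2} is optimal, up to the value of $K$.

\smallskip
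\noindent\textbf{The linear case.} Theorem \ref{thm.GHP1} is false for $m=1$. For the heat equation on the line with compactly supported data, the profile has exponential tails, while the solution has Gaussian ones. The strict inequality $m>1$ is used in an essential way in Propositions \ref{prop.Zlow} and \ref{prop.key}.

\smallskip
\noindent\textbf{Elliptic versus parabolic.} The anomalous boundary behaviour found in \cite{BFV} is not seen by the equation $\A S^m=S$. By Theorem \ref{thm.GHP2} it is nevertheless of elliptic nature, since it is caused by the obstacle $Jf$. For example, if $f\le C\Phi_1$, then $(Jf)^m\le Gf\le C'\Phi_1$. This gives the bound $u(t)\le C(t)\Phi_1^{1/m}$ of \cite[Theorem 5.4]{BFV}.

\smallskip
\noindent\textbf{What is not done here.} In general the profile is given by a stationary problem and not by a formula, as is already the case for $S$. We have computed it only in the situations of Sections \ref{sec.bounded} and \ref{sec.explicit}. In other geometries, Theorem \ref{thm.GHP1} reduces the question of sharp pointwise estimates to that computation.

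\end{document}
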